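\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,tikz}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\newtheorem*{convention}{Convention}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ms}{\mathcal S}
\newcommand{\Gm}{\Gamma}
\newcommand{\Dt}{\Delta}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\GL}{GL}

\title[Rigidity of saddle connection graphs]
{A short proof of the rigidity of saddle connection graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Pan and of
Disarlo--Randecker--Tang that isomorphisms between saddle connection graphs
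of half-translation surfaces come from affine homeomorphisms. We also show
that the statement has exactly one exception: on a sphere with four marked
points, the affine automorphisms of the graph form a subgroup of index two.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Arc complex}
The arc complex of a marked surface records which arcs can be drawn
disjointly. By a theorem of Irmak--McCarthy (\cite{IM}), all of its
automorphisms come from homeomorphisms of the surface.

\subsection{Saddle connection graph}
On a half-translation surface with marked points $X=(X,\omega;\Sigma)$ one
may keep only the straight arcs. This gives the \emph{saddle connection
graph} $\ms(X)$, in which two saddle connections are adjacent when their
interiors do not meet. Affine homeomorphisms respecting the marked points
preserve straightness, so they induce isomorphisms of these graphs. They are
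allowed to reverse orientation.

\subsection{Statement of results}
Call $X$ a \emph{pillowcase} if it is a sphere with exactly four marked
points, which are then simple poles. On a pillowcase each saddle connection
$s$ is parallel to exactly one other, which we denote by $\iota(s)$.

\begin{theorem}\label{thm:main}
Let $F:\ms(X)\to\ms(X')$ be an isomorphism, where $X$ and $X'$ are
half-translation surfaces with marked points.
\begin{enumerate}[(i)]
\item If $X$ is not a pillowcase, then $F$ is induced by an affine
homeomorphism.
\item If $X$ is a pillowcase, then $\iota$ is an automorphism of $\ms(X)$,
and exactly one of $F$ and $F\circ\iota$ is induced by an affine
homeomorphism.
\end{enumerate}
In both cases $X$ and $X'$ are affinely equivalent.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.1]{Pan} the conclusion of (i) is asserted for every
surface. For the pillowcase that assertion is false, as the direct
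computation in Lemma \ref{lem:pillow} shows. Theorem \ref{thm:main} proves
it in all other cases, with simple poles and regular marked points allowed.
\end{remark}

\subsection{Related results}
The two earlier proofs, by Pan (\cite{Pan}) and by Disarlo--Randecker--Tang
(\cite{DRT}), have the same plan: recognize triangles, glue them to a
homeomorphism, and show that it is affine. Pan recognizes triangles by a case
analysis of pentagons and their extensions to hexagons.
Disarlo--Randecker--Tang build a triangle test out of a study of links,
cylinders, flip pairs and kites. Both finish with the cylinder rigidity
theorem of Duchin--Leininger--Rafi (\cite{DLR}), which rests on the unique
ergodicity theorem of \cite{KMS}.

We keep their plan but use none of their results. The idea of a combinatorial
test for triangles is from \cite{DRT}. Finding triangles by flowing away from
a saddle connection is common to both papers, and \S\ref{sec:polygons} is a
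variant of \cite[\S3]{Pan}; flipping the widest edge is the familiar
splitting of a large branch of a train track. Propagation along flips occurs
in both papers and in \cite{IM}. What is new here is the test in Definition
\ref{def:tight} and its analysis, the argument for orientations, and the
replacement of \cite{DLR} by an averaging argument in the spirit of
Schwartzman's asymptotic cycles (\cite{Sch}). The four-punctured sphere is
known to be similarly exceptional for cluster automorphisms (see \cite{BY}).

\subsection{Outline}
Sections \ref{sec:prelim} and \ref{sec:polygons} contain the tools. The proof
then has three steps.
\begin{quote}
\begin{itemize}
\item[Step 1.] (\S\ref{sec:tight}--\ref{sec:triangle}) Segments drawn across a
triangle from two different vertices must meet. This gives a graph-theoretic
property of the three sides. Only two other configurations can have it: one
is never the image of a triangle, and the other only on a pillowcase.
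\item[Step 2.] (\S\ref{sec:homeo}) The region on which $F$ preserves
orientation is invariant under flips, so it is empty or everything. Hence the
triangles glue to a piecewise affine homeomorphism.
\item[Step 3.] (\S\ref{sec:affine}) Averaging the derivative of this map along
straight lines shows that the derivative is constant.
\end{itemize}
\end{quote}

\section{Preliminaries}\label{sec:prelim}

\subsection{Half-translation surfaces}
Throughout, $\omega$ is a nonzero quadratic differential with at most simple
poles on a closed connected Riemann surface, and the finite set
$\Sigma\neq\emptyset$ contains its zeros and poles. Thus $X\setminus\Sigma$
has flat charts with transition maps $z\mapsto\pm z+t$. A \emph{saddle
connection} is a straight segment meeting $\Sigma$ precisely in its ends. It
has a direction, and a holonomy vector defined up to sign, which we denote by
the same letter. Two distinct saddle connections \emph{cross} if their
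interiors meet, and are \emph{disjoint} otherwise. Only one ray leaves a pole
in each direction, so \emph{no saddle connection is a loop at a pole}.

The \emph{width} $w(e)$ of a saddle connection $e$ in a direction $\theta$ is
the length of its component perpendicular to $\theta$. A direction is
\emph{generic} if it is not among the countably many directions of saddle
connections. Changing the charts by an element of $\GL(2,\R)$ affects neither
$\ms(X)$ nor comparisons of widths, and we do so freely.

\subsection{Triangulations}
A \emph{triangulation} is a maximal clique $\Gm$ of $\ms(X)$. An edge
$e\in\Gm$ is \emph{flippable} if replacing it by some $e'\ne e$, its
\emph{flip}, gives a triangulation again. Graph isomorphisms respect these
notions. We quote three standard facts.

\begin{proposition}\label{prop:facts}\leavevmode
\begin{enumerate}[(i)]
\item Every clique extends to a triangulation, and a triangulation cuts $X$
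into finitely many Euclidean triangles, its \emph{faces}.
\item Any two triangulations are joined by finitely many flips.
\item On a translation surface, every infinite ray in a generic direction is
dense.
\end{enumerate}
\end{proposition}

For (i) and (ii) see \cite{Tah}, and for (iii) see \cite[\S1]{MT}. The flip of
$e$ crosses $e$ and no other edge of $\Gm$. Hence $e$ is flippable exactly when
its two faces form a strictly convex quadrilateral, and $e'$ is then the other
diagonal.

\subsection{The pillowcase}
Up to $\GL(2,\R)$, a pillowcase is the quotient of $\R^2/2\Z^2$ by
$z\mapsto-z$, marked at the four integer points. Each primitive vector
$\pm v\in\Z^2$ is the holonomy of two saddle connections, and these join
complementary pairs of marked points.

\begin{lemma}\label{lem:pillow}
The map $\iota$ is an automorphism of $\ms(X)$ which is induced by no
homeomorphism of $(X,\Sigma)$. It exchanges any two disjoint saddle
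connections that have no common endpoint.
\end{lemma}

\begin{proof}
Let two distinct saddle connections have vectors $v_1,v_2$ and $k$ common
endpoints. Their preimages in the torus are closed geodesics meeting in
$|\det(v_1,v_2)|$ points, of which $k$ are integer points. So they cross
$\frac12(|\det(v_1,v_2)|-k)$ times, which proves the last claim. Replacing
both pairs of endpoints by their complements does not change $k$, so $\iota$
is an automorphism. It takes the sides of the triangle $(0,0),(1,0),(0,1)$,
which form a circle, to three arcs issuing from $(1,1)$, which form a tree.
\end{proof}

\section{Admissible polygons}\label{sec:polygons}

In this section we produce quadrilaterals that avoid a given clique.

\begin{definition}
An \emph{admissible polygon} is a strictly convex polygon $P\subset\R^2$ with
a continuous map $p:P\to X$ such that $p^{-1}(\Sigma)$ is the vertex set, and
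$p$ has the form $\pm z+t$ in flat charts elsewhere. Triangles and
quadrilaterals on $X$ are always meant to be admissible.
\end{definition}

\begin{lemma}\label{lem:embed}
The map $p$ is injective on the interior of $P$.
\end{lemma}

\begin{proof}
Suppose that two interior points have the same image. Some map $g(z)=\pm z+t$
takes the first to the second and satisfies $p\circ g=p$ nearby, hence on the
convex set $P\cap g^{-1}P$. If $g$ is a half-turn, then $p$ is not locally
injective at the midpoint of the two points. If $g$ is a translation, take a
longest chord of $P$ parallel to $t$. It is longer than $t$ and may be chosen
to end at a vertex $A$. Then one of $A\pm t$ lies inside the chord and maps to
a marked point. Both outcomes are impossible.
\end{proof}

So the sides of $P$ neither cross one another nor meet its interior. A
triangle has three distinct sides, since their directions differ, and it is a
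face of every triangulation containing them.

Let $V$ be a clique, $e\in V$, and $\theta$ a direction transverse to $e$. A
\emph{beam} of $e$ consists of the trajectories in direction $\theta$ that
leave the interior of $e$ on one side, each stopped when it first meets
$\Sigma$ or a member of $V$. The beam is \emph{free} if some trajectory stops
at a marked point, and \emph{blocked} otherwise. A free beam stays free in
nearby directions, as one sees by shooting back from the marked point.

\begin{lemma}[Beam lemma]\label{lem:beam}\leavevmode
\begin{enumerate}[(i)]
\item A blocked beam sweeps out a trapezoid, possibly with one parallel side
of length zero, and lands on a single member $g$ of $V$. If $\theta$ is
generic, then $w(g)>w(e)$.
\item Suppose that a trajectory from $e=AB$ stops at a marked point $Z$, and
develop it in the plane. Then there is a triangle $ABZ_0$ on $X$ whose
interior misses $V$, with $Z_0\in\conv(A,B,Z)$.
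\end{enumerate}
\end{lemma}

\begin{proof}
(i) Extend $V$ to a triangulation. The beam can split only at a vertex, so all
its trajectories cross the same sequence of edges. By Poincar\'e recurrence
this sequence reaches a member $g$ of $V$, and $w(g)\ge w(e)$. In case of
equality the parallel sides of the trapezoid join marked points, so $\theta$
is not generic.

(ii) Let the trajectory be $HZ$. Move a point $Y$ from $H$ towards $Z$,
developing $ABY$ into $X$, until $ABY$ first contains marked points other than
$A$ and $B$. Let $Z_0$ be one closest to the line $AB$. Then $ABZ_0$ is
admissible. A member of $V$ meeting the interior of $ABY$ would contain a
chord through the interior of $AHY$ or $BHY$. That chord would end in the
interior of $e$ or of the trajectory, which is impossible.
\end{proof}

\begin{corollary}\label{cor:flip}
If both beams of $e$ are free, then $e$ is a diagonal of a quadrilateral whose
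sides are narrower than $e$ and whose interior misses $V\setminus\{e\}$. This
applies whenever $\theta$ is generic and no member of $V$ is wider than $e$.
\end{corollary}

\begin{proof}
The two apexes given by (ii) lie in the open strip in direction $\theta$
spanned by $e$, so the two triangles form the required quadrilateral. The
second claim follows from (i).
\end{proof}

\section{Tight triples}\label{sec:tight}

We now introduce our test, which refers only to the graph $\ms(X)$, and
describe the triples that pass it.

\begin{definition}\label{def:tight}
A set $U$ of three saddle connections is \emph{tight} if
\begin{enumerate}
\item[(T1)] each member is flippable in some triangulation containing $U$;
\item[(T2)] whenever a saddle connection $v$ crosses exactly one member $e$ of
$U$, every saddle connection that crosses a member of $U$ crosses $e$ or $v$.
\end{enumerate}
\end{definition}

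\begin{theorem}\label{thm:tight}
The sides of a triangle form a tight triple. Conversely, every tight triple
$\{a,b,c\}$, suitably labelled, is of one of the following kinds (see Figure
\ref{fig}).
\begin{itemize}
\item It bounds a triangle.
\item It is a \emph{tripod}: $a,b,c$ issue from a pole and separate three
triangles whose corners fill the angle there. Any two of these triangles form
a strictly convex quadrilateral.
\item It is a \emph{fan}: there is a triangle with sides $b,c,u$ inside a flat
cylinder that has $b$ as a whole boundary component. The rest of the cylinder
is a triangular region $R$ bounded by $c$, $u$ and the other boundary
component, its \emph{top}, and $a$ runs in $R$ from the apex to an interior
point of the top.
\end{itemize}
\end{theorem}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.95,font=\small]
\begin{scope}[shift={(-4.5,0.75)}]
\fill[lightgray!60] (0:1.5)--(60:1.5)--(120:1.5)--(180:1.5)--cycle;
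\foreach \t/\n in {0/a,60/b,120/c,180/-a,240/-b,300/-c}
 {\draw (0,0)--(\t:1.5)--(\t+60:1.5);
  \fill (\t:1.5) circle(0.04); \node at (\t:1.87){$\n$};}
\fill (0,0) circle(0.04);
\node at (30:1.5){$z$};\node at (90:1.5){$x$};\node at (150:1.5){$y$};
\end{scope}
\fill[lightgray!60] (0,0)--(0,-1)--(2.5,1.5)--cycle;
\draw (0,0)--node[above left]{$b$}(2.5,2.5)--node[right]{$c$}(2.5,1.5)
 --(0,-1)--node[left]{$c$}(0,0)--node[below]{$a$}(1,0);
\draw[dashed] (0,0)--node[above,pos=0.75]{$u$}(2.5,1.5);
\fill (0,0) circle(0.04) node[left]{$O$} (1,0) circle(0.04) node[right]{$A$}
 (2.5,2.5) circle(0.04) node[right]{$B$}
 (2.5,1.5) circle(0.04) node[right]{$C$}
 (0,-1) circle(0.04) node[left]{$E$};
\end{tikzpicture}
\caption{Left: a tripod, unfolded about its pole. Right: a fan, with $R$
shaded.}\label{fig}
\end{figure}

The proof uses two lemmas about a tight triple $U=\{a,b,c\}$. Beams are taken
relative to $U$ unless stated otherwise.

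\begin{lemma}[Quadrilateral lemma]\label{lem:quad}
Let $e\in U$ be a diagonal of a quadrilateral $Q$ whose interior misses
$U\setminus\{e\}$. Then in no direction is another member of $U$ wider than
all sides of $Q$. In particular, a member with two free beams is strictly
wider than the other two.
\end{lemma}

\begin{proof}
Suppose that $g\in U\setminus\{e\}$ is wider than all sides of $Q$, in a
direction that we may take to be generic. Apply Corollary \ref{cor:flip} to the
clique $\partial Q\cup\{g\}$. It gives a quadrilateral with diagonal $g$ whose
interior misses $\partial Q$, and therefore misses $Q$. Its other diagonal
crosses $g$ but neither diagonal of $Q$, contrary to (T2). The last claim now
follows from Corollary \ref{cor:flip} with $V=U$.
\end{proof}

A \emph{wedge} is a triangular region swept out by a blocked beam, two of whose
sides are members of $U$. Its third side, the \emph{base}, is parallel to the
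beam and may contain further marked points.

\begin{lemma}[Wedge lemma]\label{lem:wedge}
With suitable signs, the vectors $a,b,c,-a,-b,-c$ are the consecutive vertices
of a strictly convex hexagon. Moreover, there are wedges $W_{ab}$, $W_{bc}$,
$W_{ca}$, with the indicated sides, which develop to $\conv(0,a,b)$,
$\conv(0,b,c)$, $\conv(0,c,-a)$. In particular their apex angles add up to
$\pi$.
\end{lemma}

\begin{proof}
By (T1), each member has two free beams in the direction of its flip, so it is
strictly the widest in that direction. This proves the first claim.

In the direction $\theta$ of the side $b-a$ of the hexagon we have
$w(a)=w(b)>w(c)$. Choose generic directions $\theta_n\to\theta$ in which
$w(b)>w(a)>w(c)$. By Lemma \ref{lem:quad}, a $\theta_n$-beam of $a$ is blocked,
and by Lemma \ref{lem:beam} it lands on $b$. We may assume that these beams all
leave $a$ on the same side. The $\theta$-beam on that side is then blocked too.
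Following the trajectory from the midpoint of $a$, we see that it lands on the
same developed copy of $b$ as the $\theta_n$-beams with $n$ large. So it sweeps
out a trapezoid with legs $a$ and $b$. If both parallel sides had positive
length, part of every tilted beam would miss this copy of $b$. Hence the
trapezoid is the wedge $W_{ab}$. The other two pairs are treated in the same
way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
Each side of a triangle is the widest side in some generic direction, so
Corollary \ref{cor:flip} gives (T1). If $v$ crosses only the side $e$, then it
contains a segment from $e$ to the opposite vertex. A chord entering through
another side has to cross this segment or leave through $e$. This gives (T2).

Conversely, let $U$ be tight. Each member is a side of two of the three wedges.

\medskip\noindent
\textbf{Case 1: at each member, the two wedges lie on opposite sides.}
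The wedges then develop one after another around the centre of the hexagon, and
they close up on $X$ after a total angle $\pi$. So their common apex is a pole.
To see that $U$ is a tripod, it remains to exclude a marked point $Z$ inside a
base, say inside the side $[a,b]$ of the hexagon. The segment $v=[Z,c]$ would
cross only the member $b$, and $s=[Z,-c]$ only the member $a$. By (T2), $s$
crosses $v$ on $X$, and so enters the triangle $(0,Z,c)$. It cannot cross the
other two sides of that triangle, because together with $s$ they bound the
triangle $(0,Z,-c)$. Thus $s$ ends at the pole. Then $[0,Z]$ or $c$ is a loop
at the pole, which is impossible.

\medskip\noindent
\textbf{Case 2: at some member, say $b$, the two wedges lie on the same side.}
Choose linear coordinates $(\xi,\eta)$ with $a=(1,0)$, $c=(0,1)$ and
$b=(\alpha,\gamma)$, where $\alpha,\gamma>0$. Compared with its position in the
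hexagon, $W_{bc}$ is turned by $\pi$ about the midpoint of $b$. So the two
wedges develop to $OAB$ and $OCB$, where
\[
O=(0,0),\quad A=(1,0),\quad B=(\alpha,\gamma),\quad C=(\alpha,\gamma-1).
\]
Neither $a=OA$ nor $c=CB$ enters a wedge, so $\alpha,\gamma\ge1$. If
$\alpha=\gamma=1$, then $U$ bounds a triangle. Otherwise we may assume, by the
symmetry between $a$ and $c$, that $\gamma\ge\alpha$ and $\gamma>1$. Also
$\gamma<\alpha+1$, because $c=(b-\alpha a)/\gamma$ lies outside
$\conv(\pm a,\pm b)$.

Consider the beam that leaves $a$ upwards in the direction $(1,1)$ of the base
of $W_{ca}$. Since $\gamma-1<\alpha\le\gamma$, the trajectories starting near
$O$ stay in $OAB\cup OCB$ and land inside $CB$. So there are two possibilities.
\begin{enumerate}[(a)]
\item All trajectories land inside $CB$. Then $\alpha=\gamma>1$, and the beam
sweeps out the trapezoid $OACB$.
\item The first trajectory that fails to do so stops at a marked point $Z$ with
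$\xi\le\alpha$.
\end{enumerate}
In neither case is this beam a wedge. Hence $W_{ca}$ lies below $a$, where it
develops to $OAE$ with $E=(0,-1)$.

In case (a), the trapezoid and $W_{ca}$ are the two beams of $a$, and also the
two beams of $c$. They form a cylinder, and $U$ is a fan with $u=OC$ and
$R=OEC$.

In case (b), take the triangle $OAZ_0$ of Lemma \ref{lem:beam}(ii), and let
$Y\ne A$ be the marked point of $AE$ nearest to $A$. Since $Z_0$ satisfies
$\xi>0$ and $\eta>\xi-1$, the quadrilateral $OYAZ_0$ is strictly convex. Its
interior misses $b$ and $c$. Measure widths by the function $\xi+\eta$. This
function is $0$ at $O$, $1$ at $A$, in $[-1,1)$ at $Y$, and in $(0,2\alpha)$ at
$Z_0$. So all four sides are narrower than $w(b)=\alpha+\gamma>2$,
contradicting Lemma \ref{lem:quad}.
\end{proof}

\section{Triangle preserving}\label{sec:triangle}

From now on $F:\ms(X)\to\ms(X')$ is an isomorphism. Given a triangulation $\Gm$
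of $X$, we say that a homeomorphism $f:X\to X'$ \emph{realizes $F$ on $\Gm$} if
it maps each face of $\Gm$ affinely onto a face of $F(\Gm)$, and $f(e)=F(e)$
for all $e\in\Gm$. This section is devoted to the following dichotomy.

\begin{theorem}\label{thm:triangle}
Either $F$ takes the sides of every triangle to the sides of a triangle, or $X$
is a pillowcase and $F\circ\iota$ is realized on some triangulation.
\end{theorem}

Since $F$ preserves tightness, the theorem follows from Theorem \ref{thm:tight}
and the next two lemmas.

\begin{convention}
In this section a saddle connection and its image under $F$ have the same name.
\end{convention}

\begin{lemma}[Fan lemma]\label{lem:fan}
The sides of a triangle on $X$ never form a fan on $X'$.
\end{lemma}

\begin{proof}
Suppose that $a,b,c$ do, and let $u$ and $R$ be as in Theorem \ref{thm:tight}.
Normalize $X'$ so that the triangle $bcu$, and hence $R$, is equilateral. Let
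$\Gm$ be a triangulation containing the boundary of the cylinder and all
segments in $R$ from the apex to marked points of the top. In $\Gm$ both $c$
and $u$ are diagonals of trapezoids, and their flips cross. On $X$, therefore,
the quadrilaterals around $c$ and $u$ overlap. So they share a face, with sides
$c$, $u$ and some $d\in\Gm$.

We claim that $d=b$. The triple $\{c,u,d\}$ is tight, and we apply Lemma
\ref{lem:wedge} to it on $X'$. First, $d\notin\conv(\pm c,\pm u)$, so $d$ is not
one of the edges inside the cylinder. Consequently the apex angle of each of
the three wedges contains a whole corner of $bcu$ or of $R$. These angles are
at least $\pi/3$ and add up to $\pi$, so all equal $\pi/3$. Thus $d$ appears in
the boundary of the cylinder next to $c$, and also next to $u$. If $d\neq b$,
it appears at both ends of the top. Then its length is at most half that of
$b$, which puts $d$ in $\conv(\pm c,\pm u)$. This proves the claim.

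So on $X$ both $a,b,c$ and $u,b,c$ bound triangles. In a generic direction in
which $a$ is the widest side of the first, $w(a)=w(b)+w(c)\ge w(u)$. By
Corollary \ref{cor:flip}, some saddle connection crosses $a$ but neither $c$
nor $u$. On $X'$ it would contain a chord through the interior of $R$ with both
ends on the top, which is absurd.
\end{proof}

\begin{lemma}[Tripod lemma]\label{lem:tripod}
If the sides $a,b,c$ of a triangle $\Dt$ on $X$ form a tripod on $X'$, then $X$
is a pillowcase and $F\circ\iota$ is realized on some triangulation.
\end{lemma}

\begin{proof}
Let $abz$, $bcx$, $cay$ be the triangles of the tripod, and let $\Gm$ be a
triangulation having them as faces. None of $x,y,z$ ends at the pole, since
there are no loops there, so none of them is $a$, $b$ or $c$. On $X'$ we see
that $a,b,c$ are flippable in $\Gm$, and that
\begin{equation}\label{eq:no}
\text{no saddle connection crosses $a$, $b$ and no other edge of $\Gm$.}
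\end{equation}
Indeed, it would join $-c$ to $c$ in the hexagon and so pass through the pole.
Both facts hold on $X$ as well.

On $X$, let $\Dt_a,\Dt_b,\Dt_c$ be the faces adjacent to $\Dt$ along $a,b,c$,
and let $P$ be the vertex of $\Dt$ between $a$ and $b$. If $\Dt_a=\Dt_b$, then
the quadrilateral around $a$ has two opposite sides equal to $b$ and closes up
to a cylinder. A long saddle connection across this cylinder violates
\eqref{eq:no}. So $\Dt_a\ne\Dt_b$, and $a,b,z$ do not bound a triangle on $X$.
By Theorem \ref{thm:tight} and Lemma \ref{lem:fan} for $F^{-1}$, they form a
tripod on $X$. Its pole is $P$, for otherwise $c$ would be a loop at that pole.

Develop $\Dt_a\cup\Dt\cup\Dt_b$ to a pentagon. As $a$ and $b$ are flippable,
its angles at the four vertices other than $P$ are less than $\pi$. By
\eqref{eq:no} the angle at $P$ is at least $\pi$, so it is the whole cone
angle. Hence $a,b,z$ are the only edges at $P$, and $z$ is a side of both
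$\Dt_a$ and $\Dt_b$.

The same holds at the other two vertices of $\Dt$. Therefore $X$ is a
tetrahedron with faces
\[
abc,\quad ayz,\quad bzx,\quad cxy.
\]
Three of its vertices are poles and the total angle is $4\pi$, so $X$ is a
pillowcase. The same argument, applied to $F^{-1}$ and $abz$, shows that $\Gm$
is a tetrahedron on $X'$ too. There its faces are
\[
xyz,\quad xbc,\quad yca,\quad zab.
\]
By Lemma \ref{lem:pillow}, $\iota$ exchanges opposite edges:
$a\leftrightarrow x$, $b\leftrightarrow y$, $c\leftrightarrow z$. So
$F\circ\iota$ takes the first list to the second. A bijection between the edges
of two tetrahedra that takes faces to faces comes from a simplicial
homeomorphism, and this realizes $F\circ\iota$ on $\Gm$.
\end{proof}

\section{Homeomorphism}\label{sec:homeo}

We next pass from single triangles to the whole surface.

\begin{theorem}\label{thm:homeo}\leavevmode
\begin{enumerate}[(i)]
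\item If $F$ takes the sides of every triangle to the sides of a triangle, then
$F$ is realized on every triangulation.
\item If $f$ realizes $F$ on one triangulation, then $f(s)$ is isotopic to
$F(s)$, relative to the marked points, for every saddle connection $s$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Both $\Gm$ and $F(\Gm)$ have $2|\Gm|/3$ faces, so $F$ matches their faces
bijectively. (Two faces with the same sides make up the whole surface. In that
case $|\Gm|=3$, and we choose either matching.) The counterclockwise order of
the sides of a triangle depends only on their directions. Call a triangle
\emph{positive} if $F$ preserves this order, and \emph{negative} otherwise.

Consider a flip from $e$ to $e'$ in a quadrilateral with consecutive sides
$p,q,r,s$, where $pqe$ and $rse$ are faces. The sides of the quadrilateral
around $F(e)$ are, in order, the images of $p,q,r,s$ or of $p,q,s,r$. The
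triangle $qre'$ goes to a face adjacent to $F(e')$. With the second order this
would force $\{q,r\}=\{q,s\}$ or $\{q,r\}=\{r,p\}$, whereas $r\ne s$ and
$p\neq q$. So the first order holds, and the four triangles of the
quadrilateral have the same sign.

Thus a flip does not change the union of the positive faces. By Proposition
\ref{prop:facts}(ii), this union is the same for all triangulations. An edge
between a positive and a negative face would therefore belong to every
triangulation. But every saddle connection $e$ is crossed by another, by
Corollary \ref{cor:flip} with $V=\{e\}$. Hence all faces have the same sign.
The affine maps between matched faces, taking each side to its image under $F$,
then agree along the edges and glue to a homeomorphism.

(ii) Suppose that a homeomorphism agrees with $F$ on the edges of a
triangulation, and flip $e$ to $e'$. The homeomorphism takes the quadrilateral
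around $e$ to the one around $F(e)$. After an isotopy inside that
quadrilateral, it takes $e'$ to $F(e')$. By Proposition \ref{prop:facts}, every
saddle connection is reached in finitely many such steps.
\end{proof}

\section{Affine homeomorphism}\label{sec:affine}

It remains to show that the affine pieces fit together to a single affine map.

\begin{proposition}\label{prop:affine}
A homeomorphism $f$ that realizes $F$ on a triangulation $\Gm$ is affine and
induces $F$.
\end{proposition}

\begin{proof}
Let $s\notin\Gm$ be a saddle connection. The isotopic arcs $f(s)$ and $F(s)$
each leave a vertex through the opposite side of a face, end in the same way,
and never leave a face by the side they entered. The dual graph of a
triangulation lifts to a tree in the universal cover of the punctured surface.
Therefore
\begin{itemize}
\item[($*$)] if $s$ runs through a chain of faces, then some saddle connection
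$s'$, namely $F(s)$, runs through the image of that chain under $f$.
\end{itemize}
Pass to the connected cover, of degree at most four and branched over $\Sigma$,
on which the $\pm1$ holonomies of both flat structures are trivial. Property
($*$) lifts. So we may assume that $X$ and $X'$ are translation surfaces, and
we have to show that the matrix $Df$, which is constant on each face, is
constant. Let $M$ be its mean over $X$. Let $\delta$ bound the diameters of the
developed faces of both surfaces, and let $L$ be a Lipschitz constant for
$f^{-1}$.

Fix a unit vector $u$ in a generic direction, and a ray in direction $u$ from a
marked point. There are saddle connections $s_n$ from this point whose initial
directions tend to that of the ray, since an infinite sector without marked
points would contain points arbitrarily far from $\Sigma$. We may assume that
the unit directions $u_n'$ of $s_n'$ converge, say to $u'$.

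Let $\sigma$ be a segment in $X\setminus\Sigma$ of length $t$ and direction
$u$, with its ends inside faces. The ray is dense, so for large $n$ a piece of
$s_n$ runs through the same chain of faces as $\sigma$. By ($*$), a piece of
$s_n'$, of some length $\ell_n$, runs through the same chain as $f(\sigma)$.
Hence the holonomy of $f(\sigma)$ is within $2\delta$ of $\ell_nu_n'$. Pulling
this piece back by $f$ also shows that $t\le L\ell_n+2\delta$. Let $n\to\infty$
and write $\phi$ for the flow in direction $u$. We find that, for almost every
$x\in X$, the vector
\[
\int_0^t Df(\phi_r x)\,u\,dr
\]
lies within $2\delta$ of the half-line
$\{\lambda u':\lambda\ge(t-2\delta)/L\}$. This condition is convex, and $\phi$
preserves area. Averaging over $x$ shows that $tMu$ satisfies it too. Dividing
by $t$ and letting $t\to\infty$, we get
\[
Mu=\lambda u'\quad\text{for some }\lambda\ge1/L.
\]
In particular $M\ne0$.

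Let $\Dt$ be a face, $N$ the value of $Df$ on it, and $K_P$ the closed cone
spanned by the two sides issuing from a vertex $P$ of $\Dt$. A direction enters
$\Dt$ through both of these sides exactly when it lies in the interior of
$K_P$. If $u$ does, then $s_n$ enters $\Dt$ through both sides for large $n$.
So $s_n'$ enters $f(\Dt)$ through both image sides, and $u'\in NK_P$. As
generic directions are dense, $N^{-1}M$ maps $K_P$ into itself.

For each side $PQ$ of $\Dt$, the cone $K_P\cap(-K_Q)$ is the half-line along
that side. So all three sides are eigenvectors of $N^{-1}M$, which is therefore
a nonzero scalar. Thus on every face $Df$ is a multiple of $M$. The multiples
on adjacent faces are equal, because they agree on the common edge. Hence $f$
is affine.

Back on the original surfaces, $f(s)$ and $F(s)$ are now saddle connections
running through the same chain of faces, so they coincide.
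\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems \ref{thm:triangle} and \ref{thm:homeo}(i), either $F$ is realized
on a triangulation, or $X$ is a pillowcase and $F\circ\iota$ is. By Proposition
\ref{prop:affine}, the realized isomorphism is induced by an affine
homeomorphism. On a pillowcase this cannot hold for both $F$ and
$F\circ\iota$, by Lemma \ref{lem:pillow}.
\end{proof}

\section{Questions}

Pan asks in \cite[Question 2]{Pan} whether all injective simplicial self-maps
of $\ms(X)$ come from affine homeomorphisms. The involution $\iota$ shows that
the pillowcase has to be set aside. Our proof does not extend directly to
injective maps, since (T2) quantifies over all saddle connections.

\begin{question}
Does every injective simplicial self-map of $\ms(X)$ take tight triples to
tight triples?
\end{question}

\begin{thebibliography}{KMS}

\bibitem[BY]{BY} E. Bucher and M. Yakimov, \emph{Recovering the topology of
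surfaces from cluster algebras}, arXiv:1607.02131.

\bibitem[DRT]{DRT} V. Disarlo, A. Randecker and R. Tang, \emph{Rigidity of the
saddle connection complex}, J. Topol. \textbf{15} (2022); arXiv:1810.00961.

\bibitem[DLR]{DLR} M. Duchin, C. J. Leininger and K. Rafi, \emph{Length spectra
and degeneration of flat metrics}, Invent. Math. \textbf{182} (2010), 231--277.

\bibitem[IM]{IM} E. Irmak and J. D. McCarthy, \emph{Injective simplicial maps
of the arc complex}, Turkish J. Math. \textbf{34} (2010); arXiv:math/0606612.

\bibitem[KMS]{KMS} S. Kerckhoff, H. Masur and J. Smillie, \emph{Ergodicity of
billiard flows and quadratic differentials}, Ann. of Math. \textbf{124} (1986),
293--311.

\bibitem[MT]{MT} H. Masur and S. Tabachnikov, \emph{Rational billiards and flat
structures}, Handbook of Dynamical Systems, Vol. 1A, North-Holland, 2002,
1015--1089.

\bibitem[Pan]{Pan} H. Pan, \emph{Affine equivalence and saddle connection
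graphs of half-translation surfaces}, Int. Math. Res. Not. (2022);
arXiv:1809.06248. Statements and numbering are cited from the arXiv version.

\bibitem[Sch]{Sch} S. Schwartzman, \emph{Asymptotic cycles}, Ann. of Math.
\textbf{66} (1957), 270--284.

\bibitem[Tah]{Tah} G. Tahar, \emph{Geometric triangulations and flips},
C. R. Math. Acad. Sci. Paris \textbf{357} (2019); arXiv:1707.00310.

\end{thebibliography}
\end{document}
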